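\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsfonts,amsthm,amsmath,amssymb}

\numberwithin{equation}{subsection}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\newtheorem{remark}[equation]{Remark}
\newtheorem{para}[equation]{}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\bH}{\mathbb H}
\newcommand{\cO}{\mathcal O}
\newcommand{\tX}{\widetilde X}
\newcommand{\eps}{\varepsilon}
\newcommand{\saw}[1]{(\!(#1)\!)}
\newcommand{\ct}{\operatorname{ct}}
\newcommand{\rank}{\operatorname{rank}}

\title{A contact formula for the geometric genus of threefold singularities}
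\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove a five-dimensional counterpart of the formula which expresses the geometric genus of a Brieskorn surface singularity by the Casson invariant of its link. Let $(X,o)$ be a smoothable Gorenstein threefold singularity which is star-shaped (e.g.\ weighted homogeneous) and whose link is an integral homology sphere. We show that the contact structure of the link determines the geometric genus, that is, the Euler characteristic of the analytic lattice cohomology. It is an explicit weighted sum of Betti numbers of the positive $S^1$--equivariant symplectic homology. The result extends to links with torsion free homology and $b_1=0$. For germs which are not star-shaped we prove a parallel formula, in which the stringy $\chi_y$--function replaces Floer homology.
\end{abstract}

\maketitle

\section{Introduction}

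\subsection{} A central problem about isolated singularities is to decide which analytic invariants can be read from the link. For surfaces the test case is the geometric genus $p_g$. If the link of a weighted homogeneous complete intersection is an integral homology sphere, then $p_g$ is a normalization of its Casson invariant \cite{FS,NW}. This was extended, via the Seiberg--Witten invariant, to several families with rational homology sphere links \cite{NeNi}. The two sides of this identity are the Euler characteristics of the analytic and of the topological lattice cohomology \cite{AgNe1,Nlattice}.

\begin{para}
\'Agoston and N\'emethi \cite{AgNe} defined the analytic lattice cohomology $\bH^*_{an}(X,o)$ in any dimension $n\geq 2$. They assume that $h^{n-1}(\cO_E)=0$, where $E$ is the exceptional divisor of a good resolution $\tX\to X$, and they prove that $eu(\bH^*_{an})=h^{n-1}(\cO_{\tX})$. For $n>2$ the smooth link cannot determine this number. E.g., if $\gcd(m,42)=1$, then the link of $x^2+y^3+z^7+w^m=0$ is $S^5$, while $p_g=\lfloor m/42\rfloor$. They expect instead a parallel theory built from the canonical contact structure $\xi$ of the link $M$.

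The first test of this expectation is the following question: {\em does $(M,\xi)$ determine the Euler characteristic of $\bH^*_{an}$?} McLean \cite{McLean} proved that $\xi$ detects whether a Gorenstein germ with $b_1(M)=0$ is canonical, that is, whether $p_g=0$. We know of no earlier formula for the value of $p_g$ in terms of $\xi$ in a dimension $n>2$.
\end{para}

\begin{para}\label{par:hyp}
We give such a formula for $n=3$. We call a germ {\em star-shaped} if one weighted blow up resolves it in the sense of orbifolds, cf.\ Definition \ref{def:star}. All weighted homogeneous and semi-weighted homogeneous germs are star-shaped. We use two conditions on the link.

\smallskip
(T) \ $H_1(M,\Z)=0$, and $H_2(M,\Z)$ is torsion free.

(F) \ $(M,\xi)$ has a Liouville filling $W$ with $c_1(W)=0$.
\smallskip

\noindent The Milnor fiber of any smoothing of a Gorenstein germ is such a filling. Hence (F) holds for all complete intersections. We set
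$$b_k:=\dim_\Q SH^{+,S^1}_{2k}(W;\Q)\qquad(k\in\Z),$$
where the positive $S^1$--equivariant symplectic homology is graded by the Conley--Zehnder index.
\end{para}

\begin{theorem}\label{th:intro}
Let $(X,o)$ be a star-shaped Gorenstein singularity of dimension three whose link satisfies (T) and (F). Assume that $h^2(\cO_E)=0$; this is automatic if $\rank H_2(M)\leq 1$. Then the numbers $b_k$ are finite, and they depend only on $(M,\xi)$. Moreover, one of the following holds.

(a) $b_k=0$ for $k\ll0$, and $eu(\bH^*_{an}(X,o))=p_g=0$.

(b) For $k\ll 0$ the sequence $b_k$ agrees with a nonzero periodic sequence $\{\tilde b_k\}_{k\in\Z}$, and for any period $N$ of the latter
\begin{equation}\label{eq:intro}
eu(\bH^*_{an}(X,o))=p_g=1+\frac1{24N}\sum_{k=0}^{N-1}\big(N^2-1-6k(N-k)\big)\,\tilde b_k .
\end{equation}
In particular, two such germs with contactomorphic links have the same geometric genus.
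\end{theorem}

The vanishing of $h^2(\cO_E)$, imposed in \cite{AgNe} to obtain independence of the resolution, appears here for a different reason: the error term of (\ref{eq:intro}) is a positive multiple of $h^2(\cO_E)$, see Theorem \ref{th:main}. Without this vanishing, $\xi$ still determines $p_g$ up to an error of at most $\frac12\rank H_2(M)$.

The theorem covers all star-shaped Gorenstein structures on the given contact link, graded or not. For surfaces such a statement is false: the Seifert homology sphere $\Sigma(2,13,31)$ is the link of Gorenstein germs with different geometric genera \cite{LMN}.

\begin{para}
The Floer theoretic input is the Morse--Bott spectral sequence of Kwon and van Koert \cite{KvK}. The use of parity to make its output independent of the filling is known as well, see \cite{Gutt,GS}. The numerical invariant usually extracted from it is the mean Euler characteristic \cite{KvK,BMvK}, which corresponds to the leading Laurent coefficient of $\sum b_kq^k$ at $q=1$. Our point is that the {\em third} Laurent coefficient carries the geometric genus.

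The model for this is the identity of Libgober and Wood \cite{LW}, which expresses the second derivative of the $\chi_y$--genus of a compact manifold by $c_n$ and $c_1c_{n-1}$. Batyrev \cite{Bat} extended it to log terminal varieties, and Jiang and Tseng \cite{JT} studied it for orbifolds. A logarithmic version for the spectrum appears in \cite{BKL}. That $p_g$ of an odd dimensional Gorenstein germ is accessible by Riemann--Roch is classical, cf.\ \cite{Loo}.
\end{para}

\begin{para}
This confirms the expectation of \cite{AgNe} only in part. We recover the Euler characteristic of $\bH^*_{an}$, hence the module up to finitely many possibilities, but not the module itself. For germs which are not star-shaped we prove the algebraic half of the statement (Theorem \ref{th:stringy}), and the contact invariance of $p_g$ remains open.
\end{para}

\subsection{The structure of the paper}
In section 2 we describe the geometric genus and the contact link of a star-shaped germ. In section 3 we determine the numbers $b_k$ and define a contact invariant $\lambda(M,\xi)$. Section 4 contains the comparison of $\lambda$ with $p_g$ and the consequences for $\bH^*_{an}$. In section 5 we treat Gorenstein germs which need not be star-shaped. Section 6 contains examples.

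\section{Preliminaries. Star-shaped singularities}

\subsection{The weighted blow up}\label{ss:blowup}
In the sequel $(X,o)$ is an isolated Gorenstein singularity of dimension three, with a small Stein representative $X$ and a good resolution $\tX\to X$. Since $X$ is Cohen--Macaulay, $H^1(\cO_{\tX})=0$ and
\begin{equation}\label{eq:pg}
p_g=h^2(\cO_{\tX})=\dim H^0(X\setminus o,\Omega^3)/H^0(\tX,\Omega^3_{\tX}).
\end{equation}
Furthermore, $h^2(\cO_E)=\dim H^0(\Omega^3_{\tX}(E))/H^0(\Omega^3_{\tX})$. For these facts see \cite[\S4.1, \S5.1]{AgNe}.

\begin{definition}\label{def:star}
Fix an embedding $(X,o)\subset(\C^s,0)$ and positive integer weights, and write $t*z=(t^{w_1}z_1,\ldots,t^{w_s}z_s)$. Let $X_0$ be the scheme defined by the weighted initial forms of the ideal of $X$. We say that $(X,o)$ is {\em star-shaped} if, for some such choice, $X_0^*:=X_0\setminus 0$ is smooth and $\C^*$ acts on it effectively.
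\end{definition}

We do not require $X_0$ to be normal or Cohen--Macaulay at the origin. For the analogous filtrations of surface singularities with star-shaped graphs see \cite{TW}.

\begin{para}
Let $\mathcal X$ be the closure of $\{(z,t):t\ne0,\ t*z\in X\}$, taken in the open set where $t*z$ is small. It is flat over the $t$--line, with fibers $X_t$, and it is smooth outside $\{z=0\}$. The group $\C^*$ acts on it, with weight $-1$ on $t$. The quotient $Y$ of $\mathcal X\setminus\{z=0\}$ is the weighted blow up of $X$. It is an orbifold, and its exceptional divisor $\Sigma=X_0^*/\C^*$ is a connected projective suborbifold of dimension two. We choose $\tX$ so that it dominates $Y$.

For $x\in\Sigma$ let $G_x\subset S^1$ be the isotropy group. It acts faithfully both on $T_x\Sigma$ and on the normal line of $\Sigma$. Hence it contains no reflection of $T_xY$, and the orbifold canonical sheaf of $Y$ is the usual $\omega_Y$. The orbifold line bundle $L:=\cO_Y(-\Sigma)|_\Sigma$ is ample, and the local sections of $L^k$ are the functions of weight $k$ on $X_0^*$.

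We define $a\in\Z$ by the condition that a generator of $\omega_X$ has divisor $-(a+1)\Sigma$ on $Y$. By adjunction $K_\Sigma=L^a$ as orbifold line bundles. Equivalently, $X_0^*$ has a nowhere vanishing $3$--form $\Omega_0$ with
\begin{equation}\label{eq:Omega}
g^*\Omega_0=g^{-a}\,\Omega_0\qquad(g\in\C^*).
\end{equation}
For a weighted homogeneous hypersurface of degree $d$ one has $a=d-\sum_i w_i$.
\end{para}

\begin{lemma}\label{lem:pg}
(a) $h^2(\cO_E)=h^2(\cO_\Sigma)$.

(b) $2p_g=\sum_{k=0}^a\chi(\Sigma,L^k)$. For $a<0$ the symbol $\sum_{k=0}^a$ stands for $-\sum_{a<k<0}$, and both sides vanish.
\end{lemma}
\begin{proof}
$Y$ has quotient singularities, which are rational. Hence $H^i(\cO_Y)=H^i(\cO_{\tX})$ and $H^0(\omega_Y)=H^0(\Omega^3_{\tX})$, and $H^{>0}(\omega_Y)=0$ by the Grauert--Riemenschneider theorem. The pair $(Y,\Sigma)$ is locally a finite quotient of a smooth pair, so $H^0(\omega_Y(\Sigma))=H^0(\Omega^3_{\tX}(E))$. The residue sequence gives $H^0(\omega_Y(\Sigma))/H^0(\omega_Y)=H^0(K_\Sigma)$, which proves (a).

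Let $a\geq 0$ and $D=(a+1)\Sigma$. The sequence $0\to\omega_Y\to\cO_Y\to\cO_D\to0$ and (\ref{eq:pg}) give $h^0(\cO_D)=h^2(\cO_D)=p_g$ and $h^1(\cO_D)=0$. The sheaf $\cO_D$ has a filtration with quotients $L^0,\ldots,L^a$, and (b) follows.

If $a<0$ then the generator of $\omega_X$ is regular on $Y$, hence $p_g=0$. For $a<k<0$ the groups $H^0(L^k)$ and $H^1(L^k)$ vanish by Kodaira vanishing for orbifolds, and $H^2(L^k)=H^0(L^{a-k})^*=0$.
\end{proof}

\subsection{The link}\label{ss:link}
The structure $\xi$ consists of the complex tangencies of $X\cap\{|z|=\delta\}$ for small $\delta$. It does not depend on the embedding \cite{CNP}.

\begin{lemma}\label{lem:link}
$(M,\xi)$ is contactomorphic to $X_0\cap S^{2s-1}$ with its complex tangencies.
\end{lemma}
\begin{proof}
Define $r(z)>0$ by $r^{-1}*z\in S^{2s-1}$. The function $r^2$ is semialgebraic. It is strictly plurisubharmonic on $\C^s\setminus0$, being the K\"ahler potential of the cone over the weighted Sasakian sphere. Hence so are the functions $\rho_u=(1-u)|z|^2+ur^2$ for $0\leq u\leq1$.

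Along any real analytic arc leaving $o$, both $|z|^2$ and $r^2$ have positive derivative near $o$. By the curve selection lemma, the $\rho_u|_X$ have no critical points in a punctured neighborhood of $o$ which is independent of $u$. By Gray's theorem $(M,\xi)$ is contactomorphic to $X\cap\{r=t\}$ for small $t>0$. The map $z\mapsto t^{-1}*z$ identifies the latter with $X_t\cap S^{2s-1}$. These form a smooth family of contact manifolds up to $t=0$, and we apply Gray's theorem again.
\end{proof}

Thus $M$ carries the circle action $\varphi_\tau(z)=e^{2\pi i\tau}*z$, with quotient $\Sigma$. It is transverse to $\xi$, and it preserves $\xi$ and its complex structure. It is the Reeb flow of the contact form $\alpha$ for $\xi$ which takes the value $1$ on its generator.

\begin{lemma}\label{lem:top}
Assume (T). Then $\Sigma$ has no odd rational cohomology, $\chi(\cO_\Sigma)=1+h^2(\cO_E)$, and $2h^2(\cO_E)\leq\rank H_2(M)$. Every irreducible curve of $\Sigma$ with nontrivial generic isotropy is rational.
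\end{lemma}
\begin{proof}
By the Gysin sequence $H^1(\Sigma,\Q)=0$ and $\dim H^2(\Sigma,\Q)=\rank H_2(M)+1$. The first sentence follows from Poincar\'e duality, the Hodge decomposition and Lemma \ref{lem:pg}(a). Let $m_i$ and $g_i$ be the isotropy orders and the genera of the curves in question. Since $H_1(M,\Z)=0$, the torsion of $H_2(M,\Z)$ is $\oplus_i(\Z/m_i)^{2g_i}$ by \cite[Theorem 5.7]{Kollar}. Hence every $g_i$ is zero.
\end{proof}

\begin{para}\label{par:sectors} {\bf Sectors.}
A {\em sector} is a pair $(\tau,Z)$, where $\tau\in\Q$ and $Z$ is a connected component of $\{x\in\Sigma: e^{2\pi i\tau}\in G_x\}$. If $\tau\in\Z$ then $Z=\Sigma$. Otherwise the sector is called {\em twisted}, and $Z$ is a point or a curve. Let $e^{2\pi i\theta_1}$ and $e^{2\pi i\theta_2}$ be the eigenvalues of $d\varphi_\tau$ on $\xi$ over $Z$. Exactly $\dim_\C Z$ of the numbers $\theta_j\in\R/\Z$ are zero.

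We write $\saw{x}=x-\lfloor x\rfloor-\frac12$ and $\ct x=\cot\pi x$ for $x\notin\Z$, and $\saw x=\ct x=0$ for $x\in\Z$. The topological Euler characteristic is denoted by $e(\cdot)$. Under (T) the symmetrized Poincar\'e polynomial $P_Z(q)$ of $Z$ is
$$1,\qquad q^{1/2}+q^{-1/2},\qquad\mbox{or}\qquad q+e(\Sigma)-2+q^{-1},$$
according as $\dim Z$ is $0$, $1$ or $2$.
\end{para}

\section{The Reeb series of the link}

In this section and in the next one, $(X,o)$ is star-shaped and its link satisfies (T) and (F).

\subsection{Equivariant symplectic homology}
We use rational coefficients and all free homotopy classes of orbits. The groups $SH^{+,S^1}_*(W)$ depend only on the completion of $W$. In particular, they can be computed from any contact form for $\xi$ \cite{BO,Gutt}.

\begin{theorem}\label{th:KvK} \cite[Theorem 5.4 and the appendix]{KvK}
Let $W$ be a Liouville domain with a trivialization of its canonical bundle, such that $TW|_{\partial W}$ is a trivial symplectic bundle. Assume that the Reeb flow of $\partial W$ is periodic, and that its linearization is complex linear for a compatible complex structure on $\xi$. Then there is a spectral sequence converging to $SH^{+,S^1}_*(W)$, whose first page in total degree $j$ is
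$$\bigoplus_{\tau>0}\ \bigoplus_{B}\ H^{S^1}_{j-\operatorname{sh}(B)}(B;\Q),\qquad \operatorname{sh}(B)=\mu_{RS}(B)-\tfrac12\dim_\R(B/S^1).$$
Here $B$ runs over the components of the manifold of orbits of period $\tau$, and $\mu_{RS}$ is the Robbin--Salamon index.
\end{theorem}

\begin{proposition}\label{prop:series}
For every Liouville filling $W$ of $(M,\xi)$ with $c_1(W)=0$ one has $SH^{+,S^1}_{odd}(W)=0$ and
\begin{equation}\label{eq:series}
C(q):=\sum_kb_kq^k=\sum_{(\tau,Z),\ \tau>0}q^{-a\tau-\saw{\theta_1}-\saw{\theta_2}}\,P_Z(q).
\end{equation}
In particular, the numbers $b_k\in\Z_{\geq0}\cup\{\infty\}$ depend only on $(M,\xi)$.
\end{proposition}
\begin{proof}
We use the form $\alpha$ of \ref{ss:link}. The $SU(3)$--bundle $TW|_M$ is trivial, because $H^4(M,\Z)=0$ and $\pi_4(SU(3))=0$. Hence Theorem \ref{th:KvK} applies. Since $H^1(M,\Z)=0$, the trivialization of the canonical bundle over $M$ is homotopic to the one given by $\Omega_0$.

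The manifolds $B$ correspond to the sectors with $\tau>0$, and $H_*^{S^1}(B;\Q)=H_*(Z;\Q)$. Choose a unitary trivialization of $\xi$ along an orbit of $B$ which is compatible with $\Omega_0$. By (\ref{eq:Omega}) the linearized flow is a path in $U(2)$ with determinant $e^{-2\pi iat}$, $0\leq t\leq\tau$. Up to conjugation and homotopy with fixed ends, it is a sum of two rotations by total angles $2\pi\vartheta_j$, where $\vartheta_j\equiv\theta_j$ modulo $\Z$ and $\vartheta_1+\vartheta_2=-a\tau$. Therefore
$$\mu_{RS}(B)=\sum_{j=1}^2\big(\lfloor\vartheta_j\rfloor+\lceil\vartheta_j\rceil\big)=-2\big(a\tau+\saw{\theta_1}+\saw{\theta_2}\big).$$
The middle expression has the parity of $\dim_\C Z$, so $\operatorname{sh}(B)$ is even. By Lemma \ref{lem:top} the whole first page lies in even degrees. Thus the spectral sequence degenerates, and (\ref{eq:series}) follows.

The right hand side of (\ref{eq:series}) does not involve $W$, while the left hand side involves only $W$. This gives the last statement.
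\end{proof}

\subsection{The invariant $\lambda$}\label{ss:lambda}
Replacing $\tau$ by $\tau+1$ multiplies a term of (\ref{eq:series}) by $q^{-a}$. If $a=0$ then $b_0=\infty$. If $a\neq0$ then all the $b_k$ are finite. They vanish for $k\ll0$ if $a<0$, and they are periodic and not all zero for $k\ll0$ if $a>0$. In both of these cases $C$ is the expansion of the rational function
\begin{equation}\label{eq:rational}
C(q)=\frac{P_\Sigma(q)}{q^a-1}+\frac1{q^{a/2}-q^{-a/2}}\sum_{(\tau,Z),\ 0<\tau<1}q^{-\sigma}P_Z(q),
\end{equation}
where $\sigma:=a\saw\tau+\saw{\theta_1}+\saw{\theta_2}$.

\begin{definition}
Let $F$ be a rational function with at most a simple pole at $1$, and write $F(e^\eps)=\gamma_{-1}\eps^{-1}+\gamma_0+\gamma_1\eps+\cdots$. We set
$$\lambda(F):=\tfrac12\big(1+\gamma_1-\tfrac1{12}\gamma_{-1}\big).$$
If $a\ne0$ we write $\lambda(M,\xi):=\lambda(C)$. By Proposition \ref{prop:series} it is a contact invariant.
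\end{definition}

\begin{lemma}\label{lem:periodic}
If $a>0$ then $\lambda(M,\xi)$ equals the right hand side of (\ref{eq:intro}).
\end{lemma}
\begin{proof}
We sum the residues of $C(q)\,dq/(1-q)^2$. Every exponent $k$ contributed by a sector $(\tau,Z)$ is an integer with $|k+a\tau|\leq1$.

The expansion of $C$ at $\infty$ is (\ref{eq:series}). It has no positive exponent, so the residue at $\infty$ is zero. The expansion of $C$ at $0$ is the negative of the corresponding sum over $\tau\leq0$. Its only term with a negative exponent is $-q^{-1}$, so the residue at $0$ is $-1$.

The residue at $1$ is the derivative of $C(q)-\gamma_{-1}/(q-1)$ at $1$. This equals $\gamma_1-\gamma_{-1}/12=2\lambda-1$.

Finally, write $\tilde b_k=\sum_{\zeta^N=1}\beta_\zeta\zeta^{-k}$, so that $\beta_\zeta=\frac1N\sum_{k=0}^{N-1}\tilde b_k\zeta^k$. Then $C(q)-\sum_\zeta\beta_\zeta\zeta/(q-\zeta)$ is a Laurent polynomial. Hence the residue at $\zeta\ne1$ is $-\beta_\zeta/|1-\zeta|^2$. We obtain $2\lambda-2=\sum_{\zeta\neq1}\beta_\zeta/|1-\zeta|^2$. It remains to use the elementary identity
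$$\sum_{\zeta^N=1,\ \zeta\ne1}\frac{\zeta^k}{|1-\zeta|^2}=\frac{N^2-1}{12}-\frac{k(N-k)}2\qquad(0\leq k\leq N).$$
\end{proof}

\section{The geometric genus as a contact invariant}

\subsection{The main formula}

\begin{theorem}\label{th:main}
If $a\neq0$ then
$$p_g=\lambda(M,\xi)+\frac{a+1}{2a}\,h^2(\cO_E).$$
If $a=0$ then $p_g=h^2(\cO_E)=1$.
\end{theorem}

If $a=0$ then $K_\Sigma$ is trivial, and the statement follows from Lemmas \ref{lem:pg} and \ref{lem:top}. Let $a\ne0$. Since $\chi(\cO_\Sigma)=1+h^2(\cO_E)$, we have to prove that
\begin{equation}\label{eq:goal}
2a\,p_g-(a+1)\chi(\cO_\Sigma)=a\big(\gamma_1-\tfrac1{12}\gamma_{-1}\big)-1.
\end{equation}
We will write both sides as integrals over $\Sigma$ with respect to the Euler characteristic. Then we show that the two integrands agree at every point.

For $x\in\Sigma$ we regard $\tau,\theta_1,\theta_2$ as characters $G_x\to\R/\Z$, and we set
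$$m=|G_x|,\qquad m_j=|\ker\theta_j|.$$
The character $\tau$ is injective, and $\ker\theta_1\cap\ker\theta_2$ is trivial. The sectors with $0<\tau<1$ which contain $x$ correspond bijectively to the elements $g\neq1$ of $G_x$. Among them $(m_1-1)+(m_2-1)$ are curves.

\subsection{The contact side}

\begin{lemma}\label{lem:Psi}
The right hand side of (\ref{eq:goal}) is $\int_\Sigma\Psi\,de$, where
$$\Psi(x)=\frac{a^2-1}{12}+\sum_{g\in G_x\setminus 1}\Big(\frac{\sigma(g)^2}2-\frac{a^2}{24}-\frac1{12}\Big)+\frac{m_1+m_2-2}8.$$
\end{lemma}
\begin{proof}
Put $q=e^\eps$ in (\ref{eq:rational}). Up to $O(\eps^2)$, the first term is
$$\big(e(\Sigma)+\eps^2\big)\Big(\frac1{a\eps}-\frac12+\frac{a\eps}{12}\Big),$$
and the term of a twisted sector is
$$\frac{e(Z)}{a\eps}\Big(1-\frac{a^2\eps^2}{24}\Big)\Big(1-\sigma\eps+\frac{\sigma^2\eps^2}2\Big)\Big(1+\frac{\dim Z}8\,\eps^2\Big).$$
Their contributions to $a(\gamma_1-\gamma_{-1}/12)$ are, respectively,
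$$1+\frac{a^2-1}{12}\,e(\Sigma)\qquad\mbox{and}\qquad e(Z)\Big(\frac{\sigma^2}2-\frac{a^2}{24}-\frac1{12}+\frac{\dim Z}8\Big).$$
Now write $e(Z)=\int_Zde$ and sum over the sectors.
\end{proof}

\subsection{The analytic side}

\begin{lemma}\label{lem:Phi}
The left hand side of (\ref{eq:goal}) is $\int_\Sigma\Phi\,de$, where
$$\Phi(x)=\frac{a^2+m_1^2+m_2^2}{12m}-\frac14+\frac1{4m}\sum_{g\in G_x}\big(\ct\theta_1\ct\theta_2+a\ct\tau\,(\ct\theta_1+\ct\theta_2)\big).$$
\end{lemma}
\begin{proof}
Let $\ell=c_1(L)$. On a sector let $x_1,x_2$ be the Chern roots of $T\Sigma$ which correspond to $\theta_1,\theta_2$. Let $\epsilon_Z$ be the Euler class of $Z$, that is, the product of those $x_j$ for which $\theta_j=0$. Set
$$y_0=-\ell-2\pi i\tau,\qquad y_j=x_j+2\pi i\theta_j\quad(j=1,2).$$
The Riemann--Roch theorem of Kawasaki \cite{Kaw} reads
$$\chi(\Sigma,L^k)=\sum_{(\tau,Z),\ 0\leq\tau<1}\ \int_{[Z]}\frac{\epsilon_Z\,e^{-ky_0}}{(1-e^{-y_1})(1-e^{-y_2})}.$$
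Here $\int_{[Z]}$ is the orbifold integral, which includes division by the order of the generic isotropy group of $Z$. With this convention the Gauss--Bonnet theorem for orbifolds is
\begin{equation}\label{eq:GB}
\int_{[Z]}\epsilon_Z=\int_Z|G_x|^{-1}\,de.
\end{equation}
By Lemma \ref{lem:pg} the left hand side of (\ref{eq:goal}) is
$$\Delta:=a\sum_{k=0}^a\chi(L^k)-(a+1)\chi(L^0).$$
We compute it sector by sector. The identity $K_\Sigma=L^a$ gives $x_1+x_2=-a\ell$ and $e^{-ay_0}=e^{-y_1-y_2}$.

\smallskip
{\em The untwisted sector.} It contributes $\frac1{12}(c_2+a^2\ell^2)+\frac12k(k-a)\ell^2$ to $\chi(L^k)$. The sum of these terms over $0\leq k\leq a$ is $\frac{a+1}{12}(c_2+a\ell^2)$. This is a polynomial identity in $a$, so it is valid for $a<0$ too. In $\Delta$ the terms with $\ell^2$ cancel, and what remains is
\begin{equation}\label{eq:c0}
\frac{a^2-1}{12}\int_{[\Sigma]}\epsilon_\Sigma.
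\end{equation}

{\em Twisted sectors.} Put $t_j=\coth(y_j/2)$. Then $1/(1-e^{-y_j})=(t_j+1)/2$ and $e^{-y_j}/(1-e^{-y_j})=(t_j-1)/2$. For either sign of $a$ we get
$$\sum_{k=0}^a\frac{e^{-ky_0}}{(1-e^{-y_1})(1-e^{-y_2})}=\frac{1-e^{-y_0-y_1-y_2}}{\prod_{j=0}^2(1-e^{-y_j})}=\frac{1+t_0t_1+t_0t_2+t_1t_2}4.$$
The integrand of $\chi(L^0)$ is $\epsilon_Z(1+t_1+t_2+t_1t_2)/4$. The integral of $\epsilon_Z(t_1+t_2)$ equals $-i(\ct\theta_1+\ct\theta_2)\int_{[Z]}\epsilon_Z$, so it cancels between $(\tau,Z)$ and $(1-\tau,Z)$. We may therefore take the contribution of $(\tau,Z)$ to $\Delta$ to be
$$\frac14\int_{[Z]}\epsilon_Z\,\big(a\,t_0(t_1+t_2)-1-t_1t_2\big).$$

If $Z$ is a point then $t_0=i\ct\tau$ and $t_j=-i\ct\theta_j$. The contribution is
\begin{equation}\label{eq:c1}
\frac14\big(\ct\theta_1\ct\theta_2+a\ct\tau\,(\ct\theta_1+\ct\theta_2)-1\big)\int_{[Z]}\epsilon_Z.
\end{equation}

Let $Z$ be a curve, say with $\theta_1=0$ and $\epsilon_Z=x_1$. Modulo classes of complex degree at least two, we have $x_1t_1=2$ and
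$$t_0=i\ct\tau-\frac{\ell}{2\sin^2\pi\tau},\qquad t_2=-i\ct\theta_2+\frac{x_2}{2\sin^2\pi\theta_2}.$$
So the contribution is (\ref{eq:c1}) plus the extra term
$$-\frac14\int_{[Z]}\Big(\frac{a\ell}{\sin^2\pi\tau}+\frac{x_2}{\sin^2\pi\theta_2}\Big).$$
Fix the curve $Z$, and let $m_Z$ be the order of its generic isotropy group. As $g$ runs over the nontrivial elements of this group, both $\tau$ and $\theta_2$ run over the fractions $j/m_Z$ with $0<j<m_Z$. We have $\sum_j\sin^{-2}(\pi j/m_Z)=(m_Z^2-1)/3$ and $a\ell+x_2=-x_1$. Hence the extra terms of $Z$ add up to
\begin{equation}\label{eq:c2}
\frac{m_Z^2-1}{12}\int_{[Z]}\epsilon_Z.
\end{equation}

Now we apply (\ref{eq:GB}) to (\ref{eq:c0}), (\ref{eq:c1}) and (\ref{eq:c2}). At a point $x$ we obtain the cotangent sum which appears in $\Phi(x)$, together with
$$\frac1m\Big(\frac{a^2-1}{12}-\frac{m-1}4+\frac{m_1^2-1}{12}+\frac{m_2^2-1}{12}\Big)=\frac{a^2+m_1^2+m_2^2}{12m}-\frac14.$$
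\end{proof}

\subsection{The local identity}

\begin{lemma}\label{lem:Ded}
Let $G$ be a cyclic group of order $m$, and let $\phi,\psi:G\to\R/\Z$ be characters.

(a) If $d=|\ker\phi|$ then $\sum_g\saw{\phi(g)}^2=(m-d)(m-2d)/(12m)$.

(b) If $\ker\phi\cap\ker\psi$ is trivial then
$$\sum_g\saw{\phi(g)}\saw{\psi(g)}=\frac1{4m}\sum_g\ct\phi(g)\,\ct\psi(g).$$
\end{lemma}
\begin{proof}
Part (a) follows from $\sum_{j=0}^{n-1}\saw{j/n}^2=(n-1)(n-2)/(12n)$, applied with $n=m/d$.

If both characters are injective then (b) is the cotangent formula for Dedekind sums \cite{RG}. In general, $\psi$ is injective on $K=\ker\phi$. We sum over the cosets of $K$, using
$$\sum_{j=0}^{d-1}\saw{x+j/d}=\saw{dx},\qquad\sum_{j=0}^{d-1}\ct(x+j/d)=d\ct(dx).$$
This reduces (b) to the same statement for $G/K$ and the characters $\phi$ and $d\psi$, of which the first is injective. After the same step with the roles exchanged, both characters are injective.
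\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
By Lemmas \ref{lem:Psi} and \ref{lem:Phi} it is enough to show that $\Psi=\Phi$. We expand $\sigma^2/2$ in $\Psi$. The mixed terms are
$$\saw{\theta_1}\saw{\theta_2}+a\saw\tau\big(\saw{\theta_1}+\saw{\theta_2}\big).$$
By Lemma \ref{lem:Ded}(b) their sum over $G_x$ is the cotangent sum in $\Phi$. By Lemma \ref{lem:Ded}(a) the rest of $\Psi$ is
\begin{multline*}
a^2\Big(\frac1{12}+\frac{(m-1)(m-2)}{24m}-\frac{m-1}{24}\Big)\\
+\sum_{j=1}^2\frac{(m-m_j)(m-2m_j)}{24m}-\frac m{12}+\frac{m_1+m_2-2}8
=\frac{a^2}{12m}+\frac{m_1^2+m_2^2}{12m}-\frac14.
\end{multline*}
This is the rest of $\Phi$.
\end{proof}

\subsection{The Euler characteristic $eu(\bH^*_{an}(X,o))$}

\begin{proof}[Proof of Theorem \ref{th:intro}]
If $\rank H_2(M)\leq1$ then $h^2(\cO_E)=0$ by Lemma \ref{lem:top}. Assume this vanishing. By Theorem \ref{th:main} we have $a\neq0$ and $p_g=\lambda(M,\xi)$, and by \cite[\S4.5]{AgNe} we have $eu(\bH^*_{an})=p_g$. The statements about the $b_k$ were proved in Proposition \ref{prop:series} and in \ref{ss:lambda}. If $a<0$ then we are in case (a), by Lemma \ref{lem:pg}. If $a>0$ then we are in case (b), by Lemma \ref{lem:periodic}.
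\end{proof}

\begin{corollary}\label{cor:two}
Let $(X,o)$ and $(X',o)$ be star-shaped Gorenstein threefold singularities with contactomorphic links which satisfy (T). Assume that one of them is smoothable. Then
$$|p_g(X,o)-p_g(X',o)|\leq\tfrac12\rank H_2(M).$$
If $h^2(\cO_E)=0$ for both germs, then $p_g(X,o)=p_g(X',o)$.
\end{corollary}
\begin{proof}
We may assume that the contactomorphism preserves the coorientation, since otherwise we can replace $X'$ by its complex conjugate. The Milnor fiber of one germ fills both links, so they have the same numbers $b_k$. If $b_0=\infty$ then both genera are $1$. Otherwise, by Theorem \ref{th:main} and Lemma \ref{lem:top}, both lie in the interval $[\lambda,\lambda+\frac12\rank H_2(M)]$. They equal $\lambda$ when $h^2(\cO_E)=0$.
\end{proof}

\begin{corollary}
Under the assumptions of Theorem \ref{th:intro} one has $\bH^{\geq1}_{an}(X,o)=0$ and
$$\rank_\Z\bH^0_{an,red}(X,o)-\min w_0=\lambda(M,\xi),$$
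where $w_0$ is the analytic weight function. Only finitely many graded roots, hence finitely many modules $\bH^*_{an}$, occur among such germs with a fixed contact link.
\end{corollary}
\begin{proof}
If $p_g=0$ then $\bH^*_{an,red}=0$, $\min w_0=0$, and there is only one possible graded root \cite[\S4.5]{AgNe}. So let $a>0$. By the proof of Lemma \ref{lem:pg}(a), a $3$--form with at most a simple pole along $\Sigma$ is holomorphic on $\tX$. Thus the strict transform of $\Sigma$ is a B$_{an}$--set in the sense of \cite[\S4.7]{AgNe}. By the Reduction Theorem proved there, $\bH^*_{an}$ and the graded root are computed on the interval $0\leq l\leq a+1$, from the weights
$$\mathfrak h(l)+\mathfrak h(a+1-l)-p_g.$$
Here the Hilbert function $\mathfrak h$ increases from $0$ to $p_g$. This gives the vanishing of $\bH^{\geq 1}_{an}$, and the displayed identity follows from Theorem \ref{th:main}. The weights lie in $[-p_g,p_g]$ and change value at most $2p_g$ times, which gives the finiteness.
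\end{proof}

\section{$p_g$ and the stringy $\chi_y$--function}

\subsection{} In this section $(X,o)$ is any isolated Gorenstein singularity of dimension three. We write $E=\cup_{v\in\mathcal V}E_v$ and $K_{\tX}=\sum_v(a_v-1)E_v$, and we assume that every $a_v$ is nonzero.

For a compact complex manifold $V$ set $H(V;u)=\sum_p(-u)^p\chi(\Omega^p_V)$. We extend $H$ by inclusion--exclusion to $E$ and to the strata $E_J^\circ=\cap_{v\in J}E_v\setminus\cup_{v\notin J}E_v$. Following Batyrev \cite{Bat} and, for negative $a_v$, Veys \cite{Veys}, we consider
$$\mathcal E(u)=\sum_{J\neq\emptyset}H(E_J^\circ;u)\prod_{v\in J}\frac{u-1}{u^{a_v}-1},\qquad C^{st}(q):=\frac{q^2}{1-q}\,\mathcal E(q^{-1}).$$

\begin{theorem}\label{th:stringy}
$p_g=\lambda(C^{st})+\frac12h^2(\cO_E)$.
\end{theorem}
\begin{proof}
By Artin's algebraization theorem and resolution of singularities, $(X,o)$ is the only singular point of a projective threefold $\overline X$. Let $\pi:V\to\overline X$ extend the given resolution, and let $x_1,x_2,x_3$ be the Chern roots of $V$. Put
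$$\mathcal E_V(u):=\mathcal E(u)+H(V;u)-H(E;u).$$
In terms of the closed strata $E_J$, with $E_\emptyset=V$, this is $\sum_JH(E_J;u)\prod_{v\in J}\frac{u-u^{a_v}}{u^{a_v}-1}$. Let $q=e^\eps$ and $S(x)=\sinh(x/2)$. The Riemann--Roch theorem on the $E_J$ gives
$$q^{3/2}\mathcal E_V(q^{-1})=\int_V\ \prod_i\frac{x_i\,S(x_i+\eps)}{S(x_i)}\ \prod_v\frac{S(\eps)\,S(E_v+a_v\eps)}{S(a_v\eps)\,S(E_v+\eps)}.$$
We may multiply all the classes $x_i$ and $E_v$ by $\eps$ and divide the integral by $\eps^3$. Then the integrand becomes
$$c(V)\prod_v\frac{1+E_v/a_v}{1+E_v}\cdot\Big(1+\frac{\eps^2}8+\frac{\eps^2}{12}\Big(c_1(V)+\sum_v(a_v-1)E_v\Big)+O(\eps^4)\Big).$$
The class in the inner parentheses is $-\pi^*K_{\overline X}$, and its product with each $E_v$ is zero. For a series $f=\sum_j f_j\eps^j$ set $\Lambda(f)=f_2-f_0/8$. We obtain
$$\Lambda\big(q^{3/2}\mathcal E_V(q^{-1})\big)=-\tfrac1{12}\,\pi^*K_{\overline X}\cdot c_2(V)=\chi(\cO_V)-\chi(\pi^*\omega_{\overline X})=2\chi(\cO_{\overline X}).$$
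The second equality is Riemann--Roch on $V$. The third follows from the projection formula and Serre duality on $\overline X$.

The same expansion with all $a_v$ replaced by $1$ gives $\Lambda(q^{3/2}H(V;q^{-1}))=c_1c_2/12=2\chi(\cO_V)$. Moreover, $\Lambda(q^{3/2-p})$ is $1,0,0$ for $p=0,1,2$. Hence $\Lambda(q^{3/2}H(E;q^{-1}))=\chi(\cO_E)$. Since $\chi(\cO_V)-\chi(\cO_{\overline X})=p_g$, we get
$$\Lambda\big(q^{3/2}\mathcal E(q^{-1})\big)=\chi(\cO_E)-2p_g.$$
On the other hand, $q^{3/2}\mathcal E(q^{-1})=-2S(\eps)\,C^{st}(q)$. So the left hand side equals $-\gamma_1+\gamma_{-1}/12=1-2\lambda(C^{st})$. Finally, $H^1(\cO_E)$ is a quotient of $H^1(\cO_{\tX})=0$ by \cite[(2.14)]{Steen}. Thus $\chi(\cO_E)=1+h^2(\cO_E)$, and the formula follows.
\end{proof}

\begin{remark}
For the cone over a smooth surface with $h^{1,0}=h^{2,0}=0$, the function $C^{st}$ is the one given by (\ref{eq:rational}). In general $C^{st}$ counts the cohomology of the open strata by Hodge type, whereas Floer homology counts it by degree, and differentials may occur. To extend Theorem \ref{th:intro} to all Gorenstein germs along these lines, one would have to recover the Hodge grading from $\xi$.

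In dimension $n$ the above expansion produces the local Chern number $c_1c_{n-1}$. This is proportional to the Todd number when $n=3$, which explains the special role of threefolds.
\end{remark}

\section{Examples}

\subsection{Brieskorn spheres}
Let $X=\{\sum_{i=0}^3z_i^{\alpha_i}=0\}$, where the exponents are pairwise coprime. Then $M=S^5$. Put $d=\prod_i\alpha_i$, and for an integer $T\geq1$ set
$$\nu(T)=\#\{i:\alpha_i\mid T\},\qquad\iota(T)=\sum_i\lceil T/\alpha_i\rceil-T.$$
The sectors are given by $\tau=T/d$ with $\nu(T)\geq2$. Such a sector contributes $q^{\iota(T)-1}(1+q+\cdots+q^{\nu(T)-2})$ to $C$. Since $\iota(T+1)=\iota(T)+\nu(T)-1$, the sum telescopes, and as rational functions
$$C(q)=\frac{q^2}{1-q}+\frac1{1-q^{-a}}\sum_{1\leq T\leq d,\ \nu(T)=0}q^{\iota(T)-2}.$$

\begin{example}
For the exponents $(2,3,7,43)$ one has $a=1$ and $\tilde b_k=503$ for all $k$. For $(2,3,7,47)$ one has $a=5$ and $(\tilde b_0,\ldots,\tilde b_4)=(109,110,109,109,110)$. In both cases the sum in (\ref{eq:intro}) vanishes, and indeed $p_g=1$.
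\end{example}

\begin{example}
For $(2,3,7,85)$ one has $a=43$ and $\tilde b_k=23-\delta_k$. Here $\delta_k=2$ for $k\equiv0$, and $\delta_k=1$ for
$$\pm k\equiv1,5,6,11,12,13,14,17,18,19,20\pmod{43}.$$
Otherwise $\delta_k=0$. A constant sequence contributes zero to the sum in (\ref{eq:intro}). Over $0\leq k\leq 42$ we have $\sum_k\delta_k=24$ and $\sum_k\delta_k\,k(43-k)=7564$. Hence the formula gives
$$p_g=1-\frac{24\cdot1848-6\cdot7564}{24\cdot43}=2=\lfloor85/42\rfloor.$$
\end{example}

\subsection{Two further cases}

\begin{example}
The germ $x^2+y^2+z^2+w^3=0$ is rational, and $a=-5$. Here
$$C(q)=\frac{q+q^2+q^3+2q^4+q^5+q^6}{1-q^5}.$$
One finds $\gamma_{-1}=-7/5$ and $\gamma_1=-67/60$, hence $\lambda=0$. For rational germs Theorem \ref{th:main} is thus a nontrivial constraint on the Conley--Zehnder indices.
\end{example}

\begin{example}
For the cone over a smooth sextic surface one has $a=2$ and $(\tilde b_0,\tilde b_1)=(106,2)$, so $\lambda=15/2$. Since $h^2(\cO_E)=10$, Theorem \ref{th:main} gives $p_g=\frac{15}2+\frac34\cdot10=15=\binom64$. In particular, the assumption $h^2(\cO_E)=0$ cannot be omitted from formula (\ref{eq:intro}).
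\end{example}

\end{document}
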